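\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LIS}{\mathsf{LIS}}
\newcommand{\TO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Dynamic Range Longest Increasing Subsequence\\ below the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dynamic range longest increasing subsequence problem, a sequence of at most $n$ numbers undergoes insertions and deletions at arbitrary positions, and a query asks for the exact $\LIS$ of a range of indices. We know of no earlier algorithm that beats rebuilding a static structure after every update. We prove two results, both by randomized algorithms with amortized update time.
\begin{description}
\item[Below the square root:] Updates and queries can both be supported in $\TO(n^{10/21})$ time. With weighted elements, $n^{1/2-o(1)}$ time is conditionally necessary. Even without range queries, the best published bound was $\TO(n^{2/3})$.
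\item[An optimal trade-off:] For every $1\le t\le n^{1/4}$, queries can be answered in $\TO(t)$ time with update time $\TO(n/t^2)$. Every point of this curve is optimal up to subpolynomial factors: for combinatorial algorithms under the Boolean matrix multiplication hypothesis, and for all algorithms under the online matrix-vector hypothesis.
\end{description}
A subsequence of length $k$ can be reported in $\TO(k)$ further time.
\end{abstract}

\section{Introduction}

Given a sequence $(a_1,\ldots,a_n)$, the \emph{longest increasing subsequence} ($\LIS$) problem asks for a largest set of indices $i_1<\cdots<i_k$ with $a_{i_1}<\cdots<a_{i_k}$. In the range version, a query specifies an interval of indices and asks for the $\LIS$ inside it. For a fixed sequence, near-linear preprocessing suffices to answer such queries in polylogarithmic time plus the size of the output~\cite{Tis10,GGK24}.

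Karthik and Rahul~\cite{KR24} studied several static generalizations and closed by asking about the dynamic model. There the situation has been very different. The $\TO(n^{2/3})$ algorithm of Kociumaka and Seddighin~\cite{KS21} maintains only the $\LIS$ of the whole sequence. The dynamic algorithms that support ranges are approximate~\cite{MS20,KS21,GJ21a}.

\paragraph{Problem: Dynamic range $\LIS$.}
The sequence starts empty and always has at most $n$ elements. An update inserts or deletes an element at a given position. A query asks for the length of the $\LIS$ of an index range, and optionally for the subsequence itself. The notation $\TO$ hides polylogarithmic factors in $n$. We assume that the operations do not depend on the algorithm's random choices. The answers and the time bounds then hold with high probability.

\begin{theorem}\label{thm:main}
Dynamic range $\LIS$ can be solved with amortized update time $\TO(n^{10/21})$ and query time $\TO(n^{10/21})$. Reporting a subsequence of length $k$ takes $\TO(k)$ further time.
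\end{theorem}

\begin{theorem}\label{thm:trade}
For every $1\le t\le n^{1/4}$, dynamic range $\LIS$ can be solved with amortized update time $\TO(n/t^2)$ and query time $\TO(t)$. Reporting takes $\TO(k)$ further time.
\end{theorem}

For instance, update time $\TO(\sqrt n)$ allows query time $\TO(n^{1/4})$. The next theorem shows that Theorem~\ref{thm:trade} cannot be improved. It is an unbalanced form of a bound of Gawrychowski and Janczewski~\cite{GJ21b}, who proved the case $\mu=\nu$ and remarked that trade-offs can be derived. The hypotheses are recalled in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Let $\mu,\nu\ge0$ satisfy $\mu+2\nu<1$. Under the online matrix-vector hypothesis, no algorithm for dynamic range $\LIS$ has polynomial preprocessing time, amortized update time $O(n^\mu)$ and query time $O(n^\nu)$. Under the Combinatorial Boolean Matrix Multiplication Hypothesis, no combinatorial algorithm does. For weighted elements the same holds whenever $\mu+\nu<1$.
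\end{theorem}

Thus Theorem~\ref{thm:main} also separates the unweighted problem from the weighted one. We do not determine the best exponent when updates and queries cost the same. It lies between $1/3$ and $10/21<0.477$.

\begin{table}[h]
\centering
\begin{tabular}{||l|c|c|l||}
\hline
Queries & Update time & Query time & Reference\\ \hline\hline
Whole sequence only & $\TO(n^{2/3})$ & $O(1)$ & \cite{KS21}\\ \hline
Ranges (by rebuilding) & $\TO(n)$ & $\TO(1)$ & \cite{Tis10}\\ \hline
Ranges & $\TO(n^{10/21})$ & $\TO(n^{10/21})$ & Theorem~\ref{thm:main}\\ \hline
Ranges, $t\le n^{1/4}$ & $\TO(n/t^2)$ & $\TO(t)$ & Theorem~\ref{thm:trade} (tight)\\ \hline
\end{tabular}
\caption{Exact dynamic algorithms for the length of the $\LIS$.}
\end{table}

\subsection{Related Works}

\paragraph{Static and dynamic $\LIS$.}
Korogi~\cite{Kor26} recently gave near-linear preprocessing for static weighted range queries. Di~Gravina and Di~Gregorio~\cite{GG26} answer static batches of rectangle queries in time near-linear in the input and output. Neither work supports a sequence of updates. Chen, Chu and Pinsker~\cite{CCP13} maintain the $\LIS$ of the whole sequence in time near-linear in its length.

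\paragraph{Tools that we borrow.}
The view of $\LIS$ as a product of Monge matrices is due to Tiskin~\cite{Tis10}. Measuring such matrices by their \emph{core} goes back to Russo~\cite{Rus10}; see also~\cite{GGK24}. Trees of such products were used for dynamic alignment in~\cite{CKM20}. Our product structure extends the envelope trees of~\cite{OvL81,KMNS17} to two varying indices. Random layers as separators come from~\cite{KS21}, and our windows resemble the covers of~\cite{GJ21a}. The split into small and large $\LIS$, with sampled stitching elements for the latter, comes from~\cite{KR24}.

\subsection{Our first technique: Maintaining a strip}

We draw each element as a point whose $y$-coordinate is its position and whose $x$-coordinate is its value. A query then asks for a best monotone path from the left side of the plane to the right side. Consider a vertical strip with $\lambda^2$ points, and the matrix of best path values between its two sides.

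\paragraph{Idea-1: Two monotone steps.}
To insert a point, we first reward all paths that pass through it or above it, and then penalize those that pass above it. Each of these \emph{steps} changes every matrix on a monotone staircase, which binary search can trace.

\paragraph{Idea-2: Bands and ports.}
In a region whose $\LIS$ is $O(\lambda)$, the staircase has $O(\lambda)$ corners, and we trace it in $\TO(\lambda)$ time. Longer paths pass through small random antichains. In this way the strip's matrix is kept in factored form in $\TO(\lambda)$ time per update.

\subsection{Our second technique: Following a source}

Fix a vector of starting values on the left side, and call it a \emph{source}. A step changes the vector on each later strip boundary only by adding $\pm1$ to a suffix. Such a change passes through a strip in polylogarithmic time. Hence following one source costs $\TO(\lambda+n/\lambda^2)$ per update. This is enough for queries with very large $\LIS$, where a few stitching elements serve as sources.

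\subsection{Our third technique: Postponing updates}

For the other queries there are too many sources to follow. We follow one and derive the rest.

\paragraph{Idea-1: Snapshots.}
For queries with $\LIS$ at most $\tau$, all relevant sources arise from a single one by $O(\tau)$ suffix changes. After every $b$ updates we make these changes and keep every version.

\paragraph{Idea-2: Catching up in near-linear time.}
A query must account for the $b$ updates since the snapshot, and replaying them is too slow. However, the maximizers form an increasing curve, while each staircase is decreasing. So each staircase matters in only one branch of a divide-and-conquer search, and all of them are handled in $\TO(b)$ time per strip.

\paragraph{Idea-3: A common upper bound.}
The total effect of the $b$ updates is not monotone. We therefore also maintain the instance that received only the rewards. Its output differs monotonically from both the old and the new output.

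\paragraph{Organization of the paper.}
Sections~\ref{sec:strip}, \ref{sec:source} and~\ref{sec:post} develop the three techniques. Section~\ref{sec:together} combines them, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:open} lists open problems.

\section{First technique: Maintaining a strip}\label{sec:strip}

\subsection{Paths and steps}

\paragraph{Points.}
Order equal values by decreasing position. By list labeling~\cite{BCDFZ02}, values and positions can be given order-preserving labels in $\{0,\ldots,U-1\}$, with $O(\log n)$ amortized relabelings per operation. Here $U=n^{O(1)}$ is a power of two. We treat a relabeling as a deletion and an insertion. From now on an \emph{update} inserts or deletes a point, and everything is rebuilt after every $n$ updates. We keep the memory in a persistent search tree~\cite{DSST89}, so any structure can be copied for free, at a logarithmic cost per access.

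An element with value label $x$ and position label $y$ occupies the unit cell $\kappa$ with corners $\kappa^-=(x,y)$ and $\kappa^+=(x+1,y+1)$. No two points share a row or a column. A \emph{location} is a point with integer coordinates. A pair $(u,v)$ of locations is \emph{feasible} if $u\le v$ in both coordinates. A \emph{path} moves by unit moves to the right, upwards, or diagonally across a cell. A query asks for the largest number of points crossed by a path from $(0,i)$ to $(U,j)$.

\paragraph{Cuts.}
Fix an axis-parallel box. A \emph{cut} is a walk from its south-east corner to its north-west corner by unit moves left and up. A \emph{front} is a subsequence of a cut, ordered by $\preceq$ along the cut. The left side of the box is a front on the lowest cut, and the right side is a front on the highest cut. Both are ordered by increasing $y$. The cells between two cuts $\Gamma\le\Gamma'$ form a \emph{band}. The \emph{height} of a band is the $\LIS$ of its points.

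\paragraph{Weights.}
Each cell $\kappa$ carries two integers $\alpha(\kappa)$ and $\beta(\kappa)$. Take a path from $u\in\Gamma$ to $v\in\Gamma'$ and extend it to the south-west and north-east corners of the box. It passes each cell of the band on the south-east side, crosses it, or passes it on the north-west side. These positions do not depend on the extension. The path collects $0$, $\alpha(\kappa)$ or $\beta(\kappa)$ in the three cases. Let $d(u,v)$ be the largest total, for feasible $(u,v)$.

The weights are \emph{plain} if $(\alpha,\beta)=(1,0)$ at the points and $(0,0)$ elsewhere. Then $d(u,v)$ is the $\LIS$ of the points in the box $[u,v]$.

A \emph{step} adds $\delta\in\{+1,-1\}$ either to $\beta(\kappa)$ or to both weights of $\kappa$. An insertion is the step $+1$ on both weights followed by the step $-1$ on $\beta$. A deletion is the step $+1$ on $\beta$ followed by the step $-1$ on both. So each update is a positive step followed by a negative one.

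An \emph{up-set} of a matrix is a set of index pairs closed under increasing either index. Its minimal elements are its \emph{corners}.

\begin{lemma}\label{lem:basic}
The following hold for arbitrary weights.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Gamma\le\Gamma'\le\Gamma''$, $u\in\Gamma$ and $v\in\Gamma''$, then $d(u,v)=\max\{d(u,z)+d(z,v): z\in\Gamma',\ u\le z\le v\}$.
\item Let $u\preceq u'$ and $v\preceq v'$. If $(u,v')$ and $(u',v)$ are feasible, then so are $(u,v)$ and $(u',v')$, and $d(u,v)+d(u',v')\ge d(u,v')+d(u',v)$.
\item A step in the band adds $\delta\cdot\one_E$ to the feasible entries of $d$, for some up-set $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every path from $\Gamma$ to $\Gamma''$ visits some $z\in\Gamma'$. The part before $z$ determines its position at the cells of the lower band, and the rest determines it at the others. This gives (a).

Now take two extended paths. They can cross only at locations, so their north-west and south-east envelopes are paths. The first envelope contains the later start and the later end, and the second contains the earlier ones. At every cell, the envelopes take the same two positions as the original paths. Hence the total weight is preserved, which gives (b).

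For (c) we may assume $\delta=+1$, by reversing time. An entry grows exactly when one of its optimal paths gains. Suppose this happens for $(u,v)$, and let $(u',v')$ be feasible with $u\preceq u'$ and $v\preceq v'$. Form the envelopes of the gaining path and an optimal path for $(u',v')$. Both envelopes are optimal, and the north-west one gains.
\end{proof}

\subsection{Tables and their products}

A \emph{table} on two fronts $A\times C$ stores the feasible entries of $d$ as a sum of weighted index rectangles, in a two-dimensional range tree. Reading an entry and adding a rectangle take $\TO(1)$ time. Let $|X|$ be the number of rectangles of a table $X$. A \emph{break} is a gap between consecutive rows or columns at which some rectangle starts or ends.

A \emph{core entry} is a feasible block of two adjacent rows and two adjacent columns on which the inequality of Lemma~\ref{lem:basic}(b) is strict. We use two bounds. First, $X$ has at most $4|X|$ core entries. Second, a fully feasible submatrix with entries in $[-h,h]$ has at most $4h$ core entries, because the gaps in the inequality telescope.

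We write $X\otimes Y$ for the $(\max,+)$ product over feasible entries. A \emph{shift} adds $\pm1$ to a suffix of a vector. The suffix may be empty.

\begin{lemma}\label{lem:shift}
Let $X$ be any row vector and $Y$ a table. The largest maximizer $z(v)$ in $(X\otimes Y)(v)$ is nondecreasing in $v$. A shift of $X$, or a step in $Y$, changes $X\otimes Y$ by a shift of the same sign.
\end{lemma}
\begin{proof}
If $v\prec v'$ and $z(v')\prec z(v)$, then by Lemma~\ref{lem:basic}(b) $z(v)$ is also a maximizer for $v'$, a contradiction. A positive shift or step raises $X(z)+Y(z,v)$ by one on an up-set $E$ of pairs $(z,v)$. The product grows exactly at those $v$ with $(z(v),v)\in E$, and these form a suffix. For negative changes, reverse time.
\end{proof}

\begin{lemma}\label{lem:build}
For plain weights, let $A$ be a front and $\Gamma'$ a cut above it, with $s$ points in the band between. Given access to $d$, a table on $A\times\Gamma'$ with $O(s)$ rectangles can be built with $\TO(s)$ accesses. The same holds for a cut and a front above it.
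\end{lemma}
\begin{proof}
Set infeasible entries to zero and move $v$ along $\Gamma'$. At the first location all entries are zero. Each move adds a row of cells to the box $[u,v]$ or removes a column. The entries change only if that row or column contains a point $\kappa$ of the band, which happens at most $2s$ times. In that case they change by at most one, and only for $u\le\kappa^-$. On this interval both columns are feasible, so their difference is monotone in $u$. One binary search finds the interval of changed entries, and one rectangle records it. The last claim follows by rotating the plane.
\end{proof}

The \emph{quadrant} of a cell $\kappa$ is $A^0\times C^0$, where $A^0=\{u: u\le\kappa^-\}$ and $C^0=\{v: v\ge\kappa^+\}$. These are intervals, and all pairs in the quadrant are feasible.

\begin{lemma}\label{lem:corners}
Suppose a table between two cuts has entries in $[-h,h]$ before and after a step at $\kappa$, where $h\ge1$. Then $E$ can be taken to be the union of an up-set of the quadrant with two rectangles. It has $O(h)$ corners and can be computed with $\TO(h)$ accesses to old and new entries.
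\end{lemma}
\begin{proof}
Let $A^+$ be the rows after $A^0$, and $C^+$ the columns after $C^0$. A path that starts in $A^+$ or ends in $C^+$ passes north-west of $\kappa$. A path that starts before $A^0$ or ends before $C^0$ passes south-east of it. So outside the quadrant we may take the rectangles $A^+\times(C^0\cup C^+)$ and $(A^0\cup A^+)\times C^+$. A corner inside the quadrant, away from its first row and column, is a core entry of the old or the new table. There are at most $8h$ of these. Alternating binary searches find all corners.
\end{proof}

\begin{lemma}[Product structure]\label{lem:product}
Let $X$ and $Y$ be tables on $A\times B$ and $B\times C$. The factor $X$ may also be an arbitrary single row. In $\TO(1+|X|+|Y|)$ time one can build a structure that supports the following.
\begin{enumerate}[label=(\alph*),nosep]
\item Given $u$, $v$ and an interval of $B$, return the largest feasible maximizer of $X(u,z)+Y(z,v)$ in that interval, in $\TO(1)$ time.
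\item Shift one row of $X$, in $\TO(1)$ time.
\item If $X$ is a single row, apply a step with $m$ corners to $Y$, in $\TO(1+m)$ time.
\item Apply a step as in Lemma~\ref{lem:corners} to $X$ or to $Y$, in $\TO(h)$ time.
\end{enumerate}
If $X$ is a single row that always stays nondecreasing, the term $|X|$ can be dropped.
\end{lemma}
\begin{proof}
Consider a dyadic interval $I$ of $B$, with lower half $I_0$ and upper half $I_1$. Let $A_I$ and $C_I$ be the intervals of rows and columns that are feasible with all of $I$. On $A_I\times C_I$ define
\[
D_I(u,v)=\max_{z\in I_1}\bigl(X(u,z)+Y(z,v)\bigr)-\max_{z\in I_0}\bigl(X(u,z)+Y(z,v)\bigr).
\]
By Lemma~\ref{lem:basic}(b), $D_I$ is nondecreasing in $v$ and in $u$. Let the \emph{threshold} $\theta_I(u)$ be the first $v\in C_I$ with $D_I(u,v)\ge0$, or $\max C_I+1$ if there is none. We store the nonincreasing function $\theta_I$ by its constant pieces, in a search tree with split and join.

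Call $I$ \emph{flat} if $Y$ has no break inside $I$, and $X$ either has none or is a nondecreasing row. For flat $I$ we have $\theta_I\equiv\min C_I$, and we store nothing.

\emph{Queries.} For (a), intersect the given interval with the feasible positions and split it into $O(\log U)$ dyadic intervals. In each, descend by the thresholds.

\emph{Computing thresholds.} We work bottom-up. One value $\theta_I(u)$ is found by binary search using queries to $I_0$ and $I_1$. By monotonicity, $\theta_I$ is then found on any interval of rows in $\TO(1)$ time per piece. Two observations bound the number of pieces.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\theta_I$ differs on two adjacent rows, then $X$ has a core entry in these rows and in columns $I$.
\item If $\theta_I$ takes a value $v$ with $v-1,v\in C_I$, then $Y$ has a core entry in these two columns and in rows $I$.
\end{enumerate}
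Indeed, otherwise $D_I$ would agree on the two rows, or on the two columns. There are $\TO(|X|+|Y|)$ intervals that are not flat, and by (i) they have $\TO(|X|+|Y|)$ pieces in total. For a nondecreasing row, both counts are $\TO(|Y|)$. This gives the construction time.

\emph{Updates.} A change affects $D_I$ only if it has a break inside $I$. For (b) and (c) we recompute one threshold value for each such $I$. There are $O(\log U)$ and $O(m\log U)$ of them, respectively. The thresholds of a single row rely only on the inequality for $Y$. So several rows may be shifted one after another, provided $X$ is again a table at the end.

For (d), suppose first that the step is in $Y$, with quadrant $B^0\times C^0$. There are $O(h\log U)$ affected intervals. Only $O(\log U)$ of them are not contained in $B^0$, since those contain an end of $B^0$. We recompute each of these entirely. By (ii), each has $O(h)$ pieces.

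If $I\subseteq B^0$, then $D_I$ changes only in the columns $C^0$. So $\theta_I$ changes only on the interval of rows where it lies in $[\min C^0,\max C^0+1]$, and it stays in that range. By (ii), the number of new pieces is at most two plus the number of core entries of $Y$ in $I\times C^0$. Over one level of the dyadic tree, this sums to $O(h)$.

If the step is in $X$, with quadrant $A^0\times B^0$, we argue in the same way using (i). For $I\subseteq B^0$ we recompute only the rows $A^0$.
\end{proof}

\subsection{Bands}

\begin{lemma}\label{lem:band}
The table of a band with $s$ points and plain weights can be built in $\TO(1+s)$ time, given its two cuts. If the height at that time plus the number of later steps is at most $h$, then each step takes $\TO(h)$ time.
\end{lemma}
\begin{proof}
Order the cells of the box by column, and within a column from bottom to top. Each prefix of this order defines a cut: below it lie the cells below the band, together with the band's cells in the prefix. Any location on such a cut is found by binary search in the two given cuts.

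So each dyadic interval of the order defines a sub-band. By Lemma~\ref{lem:basic}(a), its table is the product of the tables of its two halves. We store this table and a product structure. Sub-bands with only zero weights have the zero table and are stored only once they receive a step. Entries for a single cell are computed directly.

Lemmas~\ref{lem:build} and~\ref{lem:product} build all tables bottom-up in $\TO(1+s)$ time. A step changes the weight of every path by at most one, so all entries stay in $[-h,h]$. A step concerns $O(\log U)$ nested sub-bands. For each of them, bottom-up, we update the product structure by Lemma~\ref{lem:product}(d), and then the table by Lemma~\ref{lem:corners}.
\end{proof}

\subsection{Ports and channels}

A \emph{strip} is a box. We write $M(i,j)$ for the value of $d$ from height $i$ on its left side to height $j\ge i$ on its right side. A \emph{window} is the part of the strip in an interval of heights. A \emph{channel} of a window is a matrix from its left side to its right side, of one of two kinds.
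\begin{itemize}[nosep]
\item A \emph{direct} channel is the table between the two sides.
\item A \emph{port} channel is the product $P\otimes P'$. Here $P$ is the table from the left side to a front, called the port, and $P'$ is the table from the port to the right side. This product is not stored.
\end{itemize}
The \emph{offset} of a window is the sum of $\beta$ over the cells of the strip below it. Offsets are read from a prefix-sum structure.

\begin{theorem}\label{thm:strip}
Let $\lambda\ge128$. A strip that starts with at most $\lambda^2$ points can be maintained for $\lambda^2$ updates with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Each height lies in $O(\log n)$ windows, and each window has $O(\log n)$ channels.
\item With high probability, every $M(i,j)$ equals the largest channel entry plus offset, over the windows that contain $i$ and $j$.
\item A step takes $\TO(\lambda)$ time. It changes only the tables of windows that contain its cell, each on a known up-set with $O(\lambda)$ corners.
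\item Construction takes $\TO(\lambda)$ time per point and yields channel tables of size $\TO(1)$ per point. Rebuilding between updates takes $\TO(\lambda)$ amortized time.
\item A copy of the structure retains (a)--(c) under $\lambda/64$ further steps, without any rebuilding.
\end{enumerate}
\end{theorem}
\begin{proof}
The strip always has at most $2\lambda^2$ points. We keep a separate structure for each \emph{scale} $\ell=\lambda,2\lambda,4\lambda,\ldots$, up to the first one that is at least $4\lambda^2$. The structure of scale $\ell$ is rebuilt after every $\lfloor\ell/128\rfloor$ updates. The points present at that moment are called \emph{original}, and $M_0$ denotes the matrix at that moment.

\paragraph{Windows.}
By patience sorting, choose heights $y_0<\cdots<y_K$ from the bottom of the strip to its top. We require $M_0(y_g,y_{g+1})=\ell$ for every $g$, except that the last value may be smaller. The windows are the intervals $[y_g,y_{\min(g+2,K)}]$. Each has $\LIS$ at most $2\ell$, and each pair $(i,j)$ with $M_0(i,j)<\ell$ lies in one of them.

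At scale $\lambda$, each window is a single band, maintained by Lemma~\ref{lem:band}. This gives its direct channel.

\paragraph{Ports.}
At a larger scale, divide the original points of a window into \emph{layers}. Layer $g$ contains the points at which the longest chain in the window ending there has length $g$. There are at most $2\ell$ layers, and each is an antichain. Call a layer \emph{thin} if it has at most $32\lambda^2/\ell$ points. At most $\ell/16$ layers are not thin.

Choose $\Theta(\log n)$ thin layers independently and uniformly, if any exist. Each chosen layer gives a port, consisting of the corners $\kappa^-$ of its points. These locations stay in the port even if the points are deleted.

For a layer $g$, consider the cut above which lie exactly the cells that weakly dominate a point of layer $g$ or higher. It contains $\kappa^-$ for every $\kappa$ in layer $g$. Take these cuts for every $\lambda$-th layer and for the chosen layers, together with the lowest and the highest cut. They divide the window into $\TO(\ell/\lambda)$ bands of height at most $\lambda$. We maintain each band by Lemma~\ref{lem:band}.

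For each port and each cut above it, we store the table from the port to that cut. Each such table is the product of the previous one with a band table, and we store this product structure as well. The table to the port's own cut is zero, and the table to the highest cut contains $P'$. The tables from the lower cuts to the port, which give $P$, are treated symmetrically.

\paragraph{Correctness.}
A channel entry plus offset is the weight of an actual path, so it is at most $M(i,j)$. For the converse, let $m$ be the value of $M(i,j)$ at the last moment between two updates. In a copy, use the last such moment before it was made. Let $\ell$ be the smallest scale with $m\le\ell/2$. At most $\ell/32$ steps have occurred since this scale was built, including those of a copy. So $M_0(i,j)<\ell$, and some window contains $i$ and $j$. If $\ell=\lambda$, its direct channel is exact.

Otherwise $m>\ell/4$. Fix a currently optimal path. The weight of every path has changed by at most $\ell/32$ since the rebuilding. Hence this path crosses at least
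\[
M_0(i,j)-2\ell/32\ \ge\ m-3\ell/32\ >\ \ell/8
\]
original points. They lie in distinct layers, and at least $\ell/16$ of these layers are thin. So each port meets the path with probability at least $1/32$. A union bound over polynomially many pairs and moments proves (b), also for copies.

\paragraph{Steps.}
A step concerns $O(1)$ windows per scale and one band in each. Updating the band takes $\TO(\lambda)$ time. Fix a port below this band; the other case is symmetric. We update the product structure that uses the band by Lemma~\ref{lem:product}(d).

By Lemma~\ref{lem:shift}, each row of the next table changes by a shift. We find it by binary search, comparing the new product with the stored row. We apply these shifts to the table and, by Lemma~\ref{lem:product}(b), to the next product structure. We continue in this way up to the highest cut.

There are $O(\lambda^2/\ell)$ rows and $\TO(\ell/\lambda)$ cuts, so this takes $\TO(\lambda)$ time. The change of $P'$ has at most one corner per row.

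\paragraph{Rebuilding.}
A window with $s$ points has $\TO(1+\min(s,\ell)/\lambda)$ cuts. By Lemmas~\ref{lem:build} and~\ref{lem:product}, each cut costs $\TO(1+s)$ time, and the channel tables have size $\TO(s)$. So building a scale takes $\TO(\ell/\lambda)$ time per point, which is $\TO(\lambda)$. It happens once per $\Theta(\ell)$ updates and involves $O(\lambda^2)$ points. The amortized cost is therefore $\TO(\lambda)$.

It remains to keep the bands low at the larger scales. After a band has received $\lambda$ updates, its height is at most $2\lambda$. We then compute its own layers and split it after layer $\lambda$. Above the new cut lie the cells above the band and the cells that weakly dominate a point of a later layer. We build the two new bands. For each port we also build one new table and two product structures.

All tables have $O(\lambda^2)$ rectangles, since they grow by $O(\lambda)$ per step for $O(\lambda)$ steps, or by $O(\lambda^2/\ell)$ per step for $O(\ell)$ steps. So a split takes $\TO(\lambda^2)$ time, which is $\TO(\lambda)$ amortized. The number of bands stays $\TO(\ell/\lambda)$, and $h=O(\lambda)$ throughout, also in a copy.
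\end{proof}

\section{Second technique: Following a source}\label{sec:source}

Divide a box by vertical lines into strips with at most $\lambda^2$ points each, and maintain them by Theorem~\ref{thm:strip}. A strip that has received $\lambda^2$ updates is replaced by two new ones. Until the next global rebuilding there are $c=O(1+n/\lambda^2)$ strips. We may also prescribe further lines, which then count towards $c$.

A \emph{source} is a nondecreasing integer vector $f$ on one of the lines. Its \emph{output} is the product of $f$ with the matrices of all later strips.

\begin{theorem}\label{thm:source}
The strips can be built in $\TO(\lambda)$ time per point and maintained in $\TO(\lambda)$ amortized time per update. For each source:
\begin{enumerate}[label=(\alph*),nosep]
\item it can be created in time near-linear in $c$, the number of points, and the number of jumps of $f$;
\item an entry of its output can be read in $\TO(1)$ time;
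\item a shift that keeps it nondecreasing takes $\TO(1)$ time per strip;
\item an update takes $\TO(\lambda+c)$ further amortized time and changes its output by two shifts.
\end{enumerate}
\end{theorem}
\begin{proof}
Each strip stores its input vector $f$ and its output vector $g=f\otimes M$. A path can be extended upwards along the right side without changing its weight. So all these vectors are nondecreasing, for arbitrary weights. We store them as multisets of increments. For plain weights, passing a point moves or adds one increment, as in patience sorting. With persistence, all the vectors are therefore created in $\TO(1)$ time per point.

For each direct channel we keep a product structure for $f$ and its table. For each port channel we keep one for $f\otimes P$. We also store the vector $w=f\otimes P-f(y)$, where $y$ is the bottom of the window, and a product structure for $w\otimes P'$. Since $f$ is nondecreasing, the cost of building all this is near-linear in the size of the channel tables and ports. This proves (a) and (b). By Theorem~\ref{thm:strip}(a,b), these structures evaluate any entry of $f\otimes M$ in $\TO(1)$ time.

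\paragraph{Shifts.}
A shift of $f$ is constant on all but $O(\log n)$ windows, and nothing changes in the windows where it is constant. In the others we apply Lemma~\ref{lem:product}(b). Each vector $w$ changes by a shift, which we find by binary search and apply to the second product structure. Finally $g$ changes by a shift, by Lemma~\ref{lem:shift} applied to $M$. We find it by binary search, comparing new values with the stored vector, and pass it to the next strip. This proves (c).

\paragraph{Updates.}
For each of the two steps, we update the product structures of the affected channels by Lemma~\ref{lem:product}(c). This takes $\TO(\lambda)$ time. Again each $w$, and then $g$, changes by a shift. We find these as before and pass the last one through the later strips.

When a scale or a strip is rebuilt, we rebuild the source's structures for it in $\TO(\lambda^2)$ time. This happens once per $\Omega(\lambda)$ updates of the strip for each scale, which proves (d).
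\end{proof}

\section{Third technique: Postponing updates}\label{sec:post}

In this section we prove the following result.

\begin{theorem}\label{thm:short}
Let $1\le b\le\lambda/128$, $\tau\ge b$ and $c=1+n/\lambda^2$. There is a structure with amortized update time $\TO(\lambda+c\tau/b)$ and query time $\TO(cb)$. For each query it either returns the answer or certifies that the answer exceeds $\tau$.
\end{theorem}

\subsection{Evaluating a product after many steps}

\begin{lemma}\label{lem:batch}
Suppose we have a product structure for a single row $X$ and a table $Y$. Let $Y'$ be a table that arises from $Y$ by $m$ steps with known up-sets. After $\TO(1+m)$ time, any entry of $X\otimes Y'$ and its largest maximizer can be found in $\TO(1)$ time.
\end{lemma}
\begin{proof}
We consider only columns that have a feasible row; in our applications they form an interval. We recurse on index boxes $[z_1,z_2]\times[v_1,v_2]$. The invariant is that, for each column of the box, the largest maximizer in $X\otimes Y'$ lies in $[z_1,z_2]$.

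Say that an up-set \emph{splits} the box if it contains $(z_2,v_2)$ but not $(z_1,v_1)$. An up-set that does not split the box is constant on it. Each box keeps the list of up-sets that split it, filtered from its parent's list.

If the list is empty, we stop. On this box $Y'-Y$ is constant, so Lemma~\ref{lem:product}(a) finds the maximizer for any of its columns.

Otherwise, let the list have $m'$ members and let $v$ be the middle column. The members divide the rows of this column into at most $m'+1$ intervals, on each of which $Y'-Y$ is constant. We apply Lemma~\ref{lem:product}(a) to each interval and compare the candidates using $Y'$. This gives the largest maximizer $z$ for $v$ in $\TO(m')$ time. By Lemma~\ref{lem:shift}, we may recurse on
\[
[z_1,z]\times[v_1,v-1]\qquad\text{and}\qquad[z,z_2]\times[v+1,v_2].
\]

Among the boxes of one depth, the upper corner of each is coordinatewise at most the lower corner of the next. So each up-set splits at most one of them. The depth is $O(\log U)$, and the total time is $\TO(1+m)$. To evaluate a column, descend in the recursion tree.
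\end{proof}

\begin{lemma}\label{lem:catch}
Consider a strip with a source as in Theorem~\ref{thm:source}, with input $f$ and output $g$. Take two copies of the strip's tables, and consider $m\le\lambda/128$ further updates. Suppose the first copy has received both steps of each update, and the second only the positive steps. Let $M'$ be the matrix of the first copy. In $\TO(1+m)$ time we can write $f\otimes M'-g$ as a sum of at most $2m$ shifts.
\end{lemma}
\begin{proof}
Let $M^+$ be the matrix of the second copy, and set $g'=f\otimes M'$ and $g^+=f\otimes M^+$. The weights of the second copy arise from the old weights by $m$ positive steps. They also arise from the weights of the first copy by $m$ positive steps, namely by undoing the negative ones.

By Lemma~\ref{lem:shift}, both $g^+-g$ and $g^+-g'$ are sums of $m$ positive shifts. In particular, both are nondecreasing with values in $[0,m]$. Binary search finds all their jumps with $O(1+m\log U)$ evaluations of $g$, $g'$ and $g^+$.

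By Theorem~\ref{thm:strip}(b,e), it remains to evaluate the channels of both copies in $\TO(1)$ time per entry. In a window that contains none of the updates, only the offset has changed. Consider a window that contains $m'\ge1$ of them. For a direct channel, apply Lemma~\ref{lem:batch} to each copy.

For a port channel, first apply Lemma~\ref{lem:batch} to $f\otimes P$ in each copy. The argument of the first two paragraphs applies to the table $P$ as well. It expresses the two new port vectors as the old vector $w$ plus $O(m')$ shifts. For each copy, apply these shifts to a private version of the product structure for $w\otimes P'$, still using the old table $P'$. Then apply Lemma~\ref{lem:batch} to it.

The cost is $\TO(m')$ per window. Each update lies in $O(\log n)$ windows, so the total is $\TO(1+m)$.
\end{proof}

\subsection{The data structure}

We keep one structure for each dyadic interval of heights that contains points or has received an update. It covers the points in that interval, so an update concerns $O(\log U)$ structures. A query $(i,j)$ with $j\ge i+2$ goes to the smallest dyadic interval that contains it. The middle $y^*$ of that interval satisfies $i\le y^*\le j$. Smaller queries involve at most one point.

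Fix one interval, and let $M$ be the matrix across the full width of its box. Define
\[
\varphi(y)=M(y,y^*)\ \text{ for } y\le y^*,\qquad \varphi(y)=0\ \text{ for } y>y^*.
\]

\paragraph{The source that we follow.}
Rotate the lower half of the box by $180^\circ$ and follow the all-zero source there. By Theorem~\ref{thm:source}, this maintains $\varphi$. An update changes $\varphi$ by $\pm1$ on an interval.

In the box itself we follow the nondecreasing source $-\varphi$. After each update we apply the change of $\varphi$ as two shifts. Here and below, positive shifts are applied before negative ones, which keeps all intermediate vectors nondecreasing. All this takes $\TO(\lambda+c)$ amortized time per update.

\paragraph{Snapshots.}
Initially, and after every $b$ updates of the interval, we copy the structure. In the copy we pass through the sources
\[
f^{(a)}=-\max(\varphi,a),\qquad a=0,1,\ldots,\min(2\tau,\max\varphi),
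\]
and keep every version. Here $f^{(0)}=-\varphi$, and $f^{(a+1)}$ arises from $f^{(a)}$ by subtracting one on the suffix $\{\varphi\le a\}$. So a snapshot takes $\TO(c\tau)$ time.

We also make two copies of the tables. Until the next snapshot, they receive the updates as in Lemma~\ref{lem:catch}, at cost $\TO(\lambda)$ each.

A global rebuilding takes $\TO(\lambda+c)$ time per point, since $\max\varphi$ is at most the number of points in the interval. This gives the update time in Theorem~\ref{thm:short}.

\paragraph{Query algorithm.}
Let $M$ and $\varphi$ now refer to the last snapshot, and let $M'$ be the current matrix. Their entries differ by at most $b$. Put $a=\varphi(i)$. If $a>2\tau$, then $M'(i,j)\ge a-b>\tau$, and we report this. Otherwise we use the source
\[
f(y)=f^{(a)}(y)+(2b+1)\cdot\one[y\ge i].
\]

\begin{lemma}\label{lem:emulate}
We have $(f\otimes M')(j)=M'(i,j)+2b+1-a$, and every maximizer is at least $i$.
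\end{lemma}
\begin{proof}
For $y\ge i$ we have $f(y)=2b+1-a$ and $M'(y,j)\le M'(i,j)$, with equality at $y=i$. For $y<i$ we have $f(y)=-\varphi(y)$. Since $y<i\le y^*\le j$, Lemma~\ref{lem:basic}(b) gives $M(y,j)-M(i,j)\le\varphi(y)-\varphi(i)$. Therefore
\[
f(y)+M'(y,j)\ \le\ -\varphi(y)+M(y,j)+b\ \le\ M(i,j)-a+b\ \le\ M'(i,j)-a+2b.\qedhere
\]
\end{proof}

We compute $f\otimes M'$ strip by strip, in a private copy of version $a$ of the snapshot. On reaching a strip, we know its true input as its stored input plus a list of shifts. At the first strip the list has $2b+1$ members.

We apply these shifts to this strip alone, with its old tables, by Theorem~\ref{thm:source}(c). Each yields one shift of its output. Then Lemma~\ref{lem:catch} accounts for the $m$ updates that fell in this strip, and adds at most $2m$ shifts. The resulting list describes the true input of the next strip.

The list never has more than $4b+1$ members, so each strip costs $\TO(b)$ time. After the last strip we read entry $j$ and apply Lemma~\ref{lem:emulate}. This proves Theorem~\ref{thm:short}.

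\section{Putting all the techniques together}\label{sec:together}

We assume that $n$ is larger than a suitable constant and ignore rounding of parameters.

\subsection{Below the square root}

\paragraph{Small $\LIS$.}
Apply Theorem~\ref{thm:short} with
\[
\lambda=n^{10/21},\qquad \tau=n^{6/7},\qquad b=n^{3/7}.
\]
Then $c=O(n^{1/21})$, and $\lambda$, $c\tau/b$ and $cb$ are all $O(n^{10/21})$. It remains to answer queries whose answer exceeds $\tau$.

\paragraph{Large $\LIS$.}
After every $\tau/2$ updates, sample each point with probability $\Theta(\log n/\tau)$. With high probability this gives $R=\TO(n^{1/7})$ points. An optimal chain of length above $\tau$ has at least $\tau/2$ points that were present at the sampling. So with high probability it contains a sampled point $\kappa$, and the answer equals
\[
d\bigl((0,i),\kappa^-\bigr)+d\bigl(\kappa^-,(U,j)\bigr).
\]
For every other sampled point with $i\le y(\kappa^-)\le j$, this sum is at most the answer.

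Build the strips of Section~\ref{sec:source} with parameter $\lambda'=n^{1/3}$, and with a line through each sampled $\kappa^-$. There are $O(n^{1/3})$ strips. For each sampled $\kappa$, follow the source on its line that is $0$ from the height of $\kappa^-$ upwards and $-n-1$ below. Its output gives the second summand. The same structure on the rotated plane gives the first.

A query takes $\TO(R)$ time. By Theorem~\ref{thm:source}, the amortized update time, including the construction after each sampling, is
\[
\TO\Bigl(R\,n^{1/3}+\frac{n^{4/3}+Rn}{\tau}\Bigr)=\TO(n^{10/21}).
\]
This proves Theorem~\ref{thm:main} for lengths.

\subsection{The optimal trade-off}

Apply Theorem~\ref{thm:short} with $\lambda=\lceil\sqrt n\,\rceil$, $b=t$ and $\tau=n/t$. Then $c=O(1)$. The query time is $\TO(t)$, and the update time is $\TO(\sqrt n+n/t^2)=\TO(n/t^2)$.

For larger answers, maintain the whole plane as a single strip by Theorem~\ref{thm:strip}, with the same $\lambda$. By the proof of that theorem, an answer above $\tau$ is attained by a port channel of scale at least $\tau$. Only $\TO(1)$ such channels contain the query, and each port has $O(\lambda^2/\tau)=O(t)$ locations. We try them all. This proves Theorem~\ref{thm:trade} for lengths.

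\subsection{Reporting}

Every value above comes with a maximizer, so we can trace an optimal path backwards through the strips. For the queries of Theorem~\ref{thm:short}, we use the copy that received both steps, together with the structures of Lemma~\ref{lem:batch}. By Lemma~\ref{lem:emulate}, the path stays in the query range.

In each strip we take a channel of smallest scale $\ell$ that attains the optimum. If the path has $k'$ points in this strip, then $\ell=O(\lambda+k')$, since otherwise a smaller scale would attain the optimum too. Lemma~\ref{lem:product}(a) finds the path's crossings with the $\TO(\ell/\lambda)$ cuts of the window. In each band we descend only into sub-bands where the path has positive weight. The cost is $\TO(1+k')$ per strip. The number of strips is within the query time in all cases, which completes both proofs.

\section{Conditional Lower Bound}\label{sec:lower}

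The Combinatorial Boolean Matrix Multiplication Hypothesis says that no combinatorial algorithm multiplies two $N\times N$ Boolean matrices in time $O(N^{3-\varepsilon})$, for any $\varepsilon>0$. The online matrix-vector hypothesis~\cite{HKNS15} says the same for all algorithms when the columns of the second matrix arrive one at a time, and each column of the product is due before the next arrives. Both include bounded-error algorithms. The gadget below follows~\cite{AD16,GJ21b}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B$ be a Boolean $m\times m'$ matrix, set $B[m+1,j]=0$, and let $v\in\{0,1\}^{m'}$. For $1\le a\le 2m+1$ and $1\le j\le m'$ define
\[
w(a,j)=\begin{cases}
2j+B[a,j]-B[a+1,j] & a\le m,\\
v_j & a=m+1,\\
2(m'-j) & a>m+1.
\end{cases}
\]
The sequence consists of blocks $a=1,\ldots,2m+1$. Block $a$ has one run for each $j=m',\ldots,1$, in this order. The run consists of the values $(j,a,1),\ldots,(j,a,w(a,j))$, compared lexicographically. The length is $O(mm'^2)$. The $\LIS$ of a range of blocks is the maximum of $\sum_a w(a,j_a)$ over nondecreasing sequences $(j_a)$.

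For a row $i$, put $e=m-i+1$ and query the blocks $i,\ldots,m+1+e$. Fix $j=j_{m+1}$. The $e$ blocks after the middle one contribute at most $2(m'-j)e$, with equality if they all use $j$.

If the $e$ blocks before the middle one all use $j$, their sum telescopes to $2je+B[i,j]$. Otherwise, the first $e'\ge1$ of them use smaller indices and contribute at most $2j-1$ each. Then the sum is at most $2je-e'+1\le 2je$. Hence the answer is
\[
2m'e+\max_j\,(B[i,j]+v_j),
\]
which reveals entry $i$ of the Boolean product $Bv$. A new vector thus costs at most $m'$ updates and $m$ queries.

Let $\eta=(1-\mu-2\nu)/3$, $m=\Theta(n^{\mu+\eta})$ and $m'=\Theta(n^{\nu+\eta})$, so that the length is at most $n$. The assumed algorithm handles one vector in time $O(m'n^\mu+mn^\nu)=O(mm'n^{-\eta})$.

Tile an $N\times N$ matrix by $m\times m'$ submatrices, with one instance for each, and let $n=N^\gamma$ for a small constant $\gamma>0$. To make errors negligible, take the majority of $O(\log N)$ copies. Then $N$ vectors are processed online in time $\TO(N^2n^{O(1)}+N^3n^{-\eta})$, which is truly subcubic. The reduction is combinatorial, so it contradicts the respective hypothesis.

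With weights, each run is a single element and the length is $O(mm')$. The same argument applies with $\eta=(1-\mu-\nu)/2$.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Can updates and queries both take $n^{1/3+o(1)}$ time? More generally, does the trade-off of Theorem~\ref{thm:trade} extend to all $t\le n^{1/3}$?
\item Our queries restrict only the indices. Can the rectangle queries of~\cite{KR24} be supported below $\sqrt n$ time per operation?
\item Is $n^{1/2+o(1)}$ time achievable for weighted elements?
\item Randomness is used only to choose ports and stitching elements. Can it be removed?
\end{itemize}

\begin{thebibliography}{BCDFZ02}
\bibitem[AD16]{AD16} A.~Abboud and S.~Dahlgaard. Popular conjectures as a barrier for dynamic planar graph algorithms. In \emph{FOCS}, 2016.
\bibitem[BCDFZ02]{BCDFZ02} M.~A. Bender, R.~Cole, E.~D. Demaine, M.~Farach-Colton, and J.~Zito. Two simplified algorithms for maintaining order in a list. In \emph{ESA}, 2002.
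\bibitem[CCP13]{CCP13} A.~Chen, T.~Chu, and N.~Pinsker. The dynamic longest increasing subsequence problem. arXiv:1309.7724, 2013.
\bibitem[CKM20]{CKM20} P.~Charalampopoulos, T.~Kociumaka, and S.~Mozes. Dynamic string alignment. In \emph{CPM}, 2020.
\bibitem[DSST89]{DSST89} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1), 1989.
\bibitem[GG26]{GG26} F.~di~Gravina and F.~D. Di~Gregorio. Deterministic algorithms for range LIS and its relatives. arXiv:2611.40031, 2026.
\bibitem[GGK24]{GGK24} P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka. Core-sparse Monge matrix multiplication: Improved algorithm and applications. arXiv:2408.04613, 2024.
\bibitem[GJ21a]{GJ21a} P.~Gawrychowski and W.~Janczewski. Fully dynamic approximation of LIS in polylogarithmic time. In \emph{STOC}, 2021.
\bibitem[GJ21b]{GJ21b} P.~Gawrychowski and W.~Janczewski. Conditional lower bounds for variants of dynamic LIS. arXiv:2102.11797, 2021.
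\bibitem[HKNS15]{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015.
\bibitem[KMNS17]{KMNS17} H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir. Submatrix maximum queries in Monge matrices and partial Monge matrices, and their applications. \emph{ACM Trans. Algorithms}, 13(2), 2017.
\bibitem[Kor26]{Kor26} K.~Korogi. Near-linear preprocessing for range weighted longest increasing subsequence queries. arXiv:2610.20983, 2026.
\bibitem[KR24]{KR24} Karthik C.~S. and S.~Rahul. Range longest increasing subsequence and its relatives. arXiv:2404.04795, 2024.
\bibitem[KS21]{KS21} T.~Kociumaka and S.~Seddighin. Improved dynamic algorithms for longest increasing subsequence. In \emph{STOC}, 2021.
\bibitem[MS20]{MS20} M.~Mitzenmacher and S.~Seddighin. Dynamic algorithms for LIS and distance to monotonicity. In \emph{STOC}, 2020.
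\bibitem[OvL81]{OvL81} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.}, 23(2), 1981.
\bibitem[Rus10]{Rus10} L.~M.~S. Russo. Multiplication algorithms for Monge matrices. In \emph{SPIRE}, 2010.
\bibitem[Tis10]{Tis10} A.~Tiskin. Fast distance multiplication of unit-Monge matrices. In \emph{SODA}, 2010.
\end{thebibliography}

\end{document}
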